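\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\supp}{\mathrm{supp}}

\title{A short proof of the classification of lamplighters\\ over one-ended graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Genevois and Tessera classified up to quasi-isometry the lamplighter graphs over coarsely $1$-connected uniformly one-ended graphs of bounded degree, and hence the wreath products $F\wr H$ with $F$ finite and $H$ one-ended and finitely presented. We give a short elementary proof of their theorem. Its two geometric steps are reduced to two computations with colourings: a sum along a path, and an identity between the four sides of a square. The remaining step is Hall's marriage theorem. The argument also shows that only one of the two base groups needs to be assumed one-ended and finitely presented.
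\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
The wreath products $F\wr H:=\left(\bigoplus_H F\right)\rtimes H$ with $F$ finite, known as \emph{lamplighter groups}, are easy to define but hard to tell apart up to quasi-isometry. Eskin, Fisher and Whyte settled the case $H=\ZZ$ by coarse differentiation \cite{EFW}. Genevois and Tessera settled the case where $H$ is one-ended and finitely presented \cite{GT}, working in the following wider setting.

\begin{definition}
Given a graph $X$ and an integer $n\geq 2$, write $\ZZ_n^{(X)}$ for the group of finitely supported maps $X\to\ZZ_n:=\ZZ/n\ZZ$, called \emph{colourings}. The \emph{lamplighter graph} $\LL_n(X)$ has vertex set $\ZZ_n^{(X)}\times X$ and two kinds of edges: $(c,x)$ is joined to $(c,x')$ when $x'$ is a neighbour of $x$, and to $(c',x)$ when $\supp(c-c')=\{x\}$. The subsets $\{c\}\times X$ are its \emph{leaves}.
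\end{definition}

\noindent
The purpose of this article is to give a simpler proof of their main theorem. The terms in the statement are defined in Section~\ref{s:prel}.

\begin{thm}[{\cite[Theorem 1.4]{GT}}]\label{thm:main}
Let $X,Y$ be graphs of bounded degree, both coarsely $1$-connected and uniformly one-ended, and let $n,m\geq 2$.
\begin{itemize}
\item For $X$ amenable, $\LL_n(X)$ is quasi-isometric to $\LL_m(Y)$ if and only if there are integers $k,r,s\geq 1$ with $n=k^r$, $m=k^s$ and a quasi-$(s/r)$-to-one quasi-isometry $X\to Y$.
\item For $X$ non-amenable, $\LL_n(X)$ is quasi-isometric to $\LL_m(Y)$ if and only if $X$ is quasi-isometric to $Y$ and $n,m$ have the same prime divisors.
\end{itemize}
\end{thm}

\noindent
If $X$ is a Cayley graph of $H$, then $\LL_{|F|}(X)$ is a Cayley graph of $F\wr H$. We obtain the following statement about groups, which is \cite[Corollary 1.5]{GT} when $H_2$ is finitely presented.

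\begin{cor}\label{cor:groups}
Let $F_1,F_2$ be finite groups of orders $n,m\geq 2$, let $H_1$ be a one-ended finitely presented group, and let $H_2$ be any finitely generated group. The two equivalences of Theorem~\ref{thm:main} hold with $H_1$, $H_2$, $F_1\wr H_1$, $F_2\wr H_2$ in place of $X$, $Y$, $\LL_n(X)$, $\LL_m(Y)$.
\end{cor}

\noindent
We keep the three-step plan of \cite{GT}, which is built around the next notion.

\begin{definition}
A quasi-isometry $\LL_n(X)\to\LL_m(Y)$ is \emph{aptolic} if it equals $\alpha\times\beta:(c,x)\mapsto(\alpha(c),\beta(x))$ for a bijection $\alpha:\ZZ_n^{(X)}\to\ZZ_m^{(Y)}$ and a quasi-isometry $\beta:X\to Y$.
\end{definition}

\noindent
One determines when aptolic quasi-isometries exist, one shows that a quasi-isometry matching leaves with leaves is close to an aptolic one, and one shows that leaves are always sent close to leaves. For each step, we now say what is borrowed and what changes.

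\paragraph{Aptolic quasi-isometries.} Counting cosets, as in \cite[Section 3.1]{GT}, shows that $\beta$ satisfies two divisibility relations. Read one prime at a time, these relations are exactly the two hypotheses of Hall's marriage theorem. So they are also sufficient, and a single criterion (Proposition~\ref{prop:criterion}) covers the amenable and non-amenable cases. The idea of splitting a lamp into smaller lamps comes from \cite[Section 3.3]{GT}, and the passage from isoperimetric estimates to matchings is Whyte's \cite{Whyte}.

\paragraph{Leaf-preserving quasi-isometries.} In \cite[Section 4]{GT}, the position of the lamplighter is recovered from chains of arbitrarily long cycles of leaves subject to a geodesicity condition. This was simplified in \cite[Section 6]{Halo} by means of \emph{ladders} in a graph of leaves. We use only cycles of four leaves, which already appear as motivation in \cite[Section 4.1]{GT}. One subtraction shows that the effect on $\alpha(c)$ of changing a lamp does not depend at all on the distant lamps (Claim~\ref{claim:square}). This identity plays the role of the ladders, and no configuration of leaves has to be characterised metrically.

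\paragraph{Embedding theorem.} This step carries the main difficulty, and it is where we gain the most. In \cite[Section 5]{GT}, the lamplighter graph is modelled on a prism complex, a coarse embedding is lifted to a cover, and the lift is trapped by the hyperplanes of a quasi-median complex; the same route is followed in \cite{BGT}. A second proof \cite{Halo} uses a cube complex with a height function, and shows that certain paths cannot be homotoped away from bounded \emph{blocks}. The lecture notes \cite{Gen} give a partly new account of the whole classification, in which this step is a statement about coarse local separation.

\medskip \noindent
These last two works are the closest to ours, and the bounded sets that we use are analogues of the blocks of \cite{Halo}. However, we build no auxiliary complex and prove no separation statement. We fix one lamp and add up its changes of colour along the part of a path that lies in one of these bounded sets. Coarse $1$-connectedness makes the sum independent of the path, and one-endedness provides a path for which it is zero (Lemma~\ref{lem:constant}). This is an instance of the classical link between ends and cocycles of bounded support. The theorems of \cite{Halo,BGT,Gen} apply to wider classes of spaces, and we do not reprove them in that generality.

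\medskip \noindent
No result about lamplighters is quoted in our proofs. Apart from basic facts on quasi-isometries, recalled below, we rely only on Hall's theorem.

\section{Preliminaries}\label{s:prel}

\noindent
Graphs are connected, and each is identified with its vertex set equipped with the path metric. We write $B(x,r)$ for a closed ball, $S^{+r}$ for the closed $r$-neighbourhood of a set $S$, and $\partial S:=S^{+1}\setminus S$. \emph{Throughout the article, $X,Y$ are graphs of bounded degree and $n,m\geq 2$ are integers.}

\paragraph{2.1. Lamplighter graphs.} The projection $(c,x)\mapsto x$ is $1$-Lipschitz, and it restricts to an isometry on every leaf. The only other thing we need to know about the metric is the following.

\begin{fact}\label{fact:metric}
If $d((c,x),(c',x'))\leq r$, then $\{x'\}\cup\supp(c-c')\subset B(x,r)$. Conversely, this inclusion implies $d((c,x),(c',x'))\leq\theta(r)$, for a function $\theta$ depending only on the base graph.
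\end{fact}

\begin{proof}
In $r$ steps, the lamplighter stays in $B(x,r)$, and it changes colours only where it stands. Conversely, it can make a round trip from $x$ to each vertex of $B(x,r)$, correcting the colour there, and then walk to $x'$. So $\theta(r):=(2r+1)\max_x|B(x,r)|+r$ works.
\end{proof}

\paragraph{2.2. Coarse geometry.} A map $f$ is a \emph{coarse embedding} if $\rho_-(d(x,x'))\leq d(f(x),f(x'))\leq\rho_+(d(x,x'))$ for two functions $\rho_\pm$ tending to infinity, its \emph{parameters}. It is a \emph{quasi-isometry} if the parameters can be chosen affine and some neighbourhood of the image is the whole target. A \emph{quasi-inverse} of $f$ is a map $\bar f$ such that $\bar f f$ and $f\bar f$ are at finite distance from the identity maps. Every quasi-isometry has one. If $f$ is a map between graphs with a quasi-inverse $\bar f$, then $f$ is a quasi-isometry if and only if both $f$ and $\bar f$ send adjacent vertices to vertices at uniformly bounded distance.

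\medskip \noindent
A graph $Z$ is \emph{coarsely $1$-connected} (at scale $\ell\geq 1$) if gluing a disc along each cycle of length $\leq\ell$ makes it simply connected. It is \emph{uniformly one-ended} if, for every set $S$ of diameter $\leq D$, the graph $Z\setminus S$ has exactly one unbounded component and the diameters of its other components are bounded in terms of $D$. We use only that such a graph is unbounded and satisfies:
\begin{itemize}
\item[(E)] for every $D$ there is an integer $K$ such that, whenever $\mathrm{diam}(S)\leq D$, any two vertices outside $S^{+K}$ are joined by a path avoiding $S$.
\end{itemize}
Cayley graphs of one-ended finitely presented groups are coarsely $1$-connected and uniformly one-ended.

\paragraph{2.3. Amenability and scaling.} The graph $Y$ is \emph{amenable} if it contains non-empty finite sets $A_i$ with $|\partial A_i|/|A_i|\to 0$. Among graphs of bounded degree, this property is invariant under quasi-isometry \cite[Chapter 18]{DK}. Given $\kappa>0$, a quasi-isometry $\beta:X\to Y$ is \emph{quasi-$\kappa$-to-one} if, for some constant $C$,
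$$\big|\,\kappa|A|-|\beta^{-1}(A)|\,\big|\leq C|\partial A|\quad\text{for every finite }A\subset Y.$$
Note that the fibres of any quasi-isometry $X\to Y$ have uniformly bounded cardinality.

\paragraph{2.4. Matchings.} We use the marriage theorem in the following form; see \cite[Appendix H]{CC}.

\begin{thm}[Hall]\label{thm:Hall}
Consider a locally finite bipartite graph, not necessarily connected. If every finite set $W$ of vertices contained in one of the two sides has at least $|W|$ neighbours, then there is a bijection between the two sides that sends each vertex to one of its neighbours.
\end{thm}

\section{Existence of aptolic quasi-isometries}\label{s:aptolic}

\noindent
This section determines which quasi-isometries $X\to Y$ come from aptolic quasi-isometries. For a prime $p$, let $a_p$ and $b_p$ denote the exponents of $p$ in $n$ and in $m$ respectively.

\begin{prop}\label{prop:criterion}
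For a quasi-isometry $\beta:X\to Y$, the following are equivalent:
\begin{itemize}
\item[(i)] $\alpha\times\beta$ is a quasi-isometry $\LL_n(X)\to\LL_m(Y)$ for some bijection $\alpha$;
\item[(ii)] there is an integer $L$ such that, for every finite $A\subset Y$,
$$n^{|\beta^{-1}(A)|}\text{ divides }m^{|A^{+L}|}\quad\text{and}\quad m^{|A|}\text{ divides }n^{|\beta^{-1}(A^{+L})|};$$
\item[(iii)] $n,m$ have the same prime divisors, and $\beta$ is quasi-$(b_p/a_p)$-to-one for each such prime $p$.
\end{itemize}
\end{prop}

\noindent
We need two lemmas. The first one restates (i) as a locality property of $\alpha$.

\begin{lemma}\label{lem:local}
Let $\alpha:\ZZ_n^{(X)}\to\ZZ_m^{(Y)}$ be a bijection and $\beta:X\to Y$ a quasi-isometry. Then $\alpha\times\beta$ is a quasi-isometry if and only if, for some integer $L$,
\begin{itemize}
\item[(1)] changing a colouring $c$ at a vertex $x\in X$ changes $\alpha(c)$ only in $B(\beta(x),L)$;
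\item[(2)] changing a colouring $e$ at a vertex $y\in Y$ changes $\alpha^{-1}(e)$ only in $\beta^{-1}(B(y,L))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar\beta$ be a quasi-inverse of $\beta$. Then $\alpha^{-1}\times\bar\beta$ is a quasi-inverse of $\alpha\times\beta$, so the question is whether these two maps send edges to uniformly bounded sets. For edges inside leaves, this always holds. For the other edges, by Fact~\ref{fact:metric}, it holds exactly when, for some $L$, we have (1) and we have (2) with $B(\bar\beta(y),L)$ in place of $\beta^{-1}(B(y,L))$. This replacement only affects the value of $L$, because each of $d(x,\bar\beta(y))$ and $d(\beta(x),y)$ is bounded in terms of the other.
\end{proof}

\noindent
The second lemma is a weighted form of the estimate behind Whyte's theorem on bijective quasi-isometries \cite{Whyte}; see also \cite{Kappa}. We include a proof.

\begin{lemma}\label{lem:scaling}
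Let $\beta:X\to Y$ be a quasi-isometry and $a,b\geq 1$. For $A\subset Y$, put $\mu(A):=a|\beta^{-1}(A)|$ and $\nu(A):=b|A|$. Then $\beta$ is quasi-$(b/a)$-to-one if and only if, for some integer $L$,
$$\mu(A)\leq\nu(A^{+L})\quad\text{and}\quad\nu(A)\leq\mu(A^{+L})\quad\text{for every finite }A\subset Y.$$
\end{lemma}

\begin{proof}
The two inequalities give $|\mu(A)-\nu(A)|\leq(\mu+\nu)(A^{+L}\setminus A)$. The set $A^{+L}\setminus A$ is covered by $|\partial A|$ balls of radius $L$, whose masses are uniformly bounded. So $\beta$ is quasi-$(b/a)$-to-one.

\medskip \noindent
Conversely, suppose that $|\mu(A)-\nu(A)|\leq C|\partial A|$ for all finite $A$. Choose an integer $R$ with $\beta(X)^{+R}=Y$, and let $N$ bound the cardinality of the balls of radius $R$ in $Y$. For every finite $S\subset Y$, both $\mu(S^{+R})$ and $\nu(S^{+R})$ are then at least $|S|/N$. Fix an integer $M\geq CN+1$, and put $t:=2R+1$ and $L:=Mt$.

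\medskip \noindent
Given a finite set $A$, let $A_i:=A^{+(it+R)}$ for $0\leq i<M$, and choose the index $j$ for which $|\partial A_j|$ is smallest. The $M$ disjoint shells $\{y\mid it<d(y,A)\leq(i+1)t\}$ contain the sets $(\partial A_i)^{+R}$, so each has mass at least $|\partial A_j|/N$ for both $\mu$ and $\nu$. The shells with $i<j$ lie in $A_j\setminus A$, and those with $i>j$ lie in $A^{+L}\setminus A_j$. Therefore
\begin{align*}
\nu(A^{+L})-\mu(A)&=\nu(A^{+L}\setminus A_j)+\mu(A_j\setminus A)+\big(\nu(A_j)-\mu(A_j)\big)\\
&\geq\frac{M-1}{N}|\partial A_j|-C|\partial A_j|\geq 0.
\end{align*}
Exchanging $\mu$ and $\nu$ gives the other inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}.]
Condition (ii) says that, for every prime $p$ and every finite $A\subset Y$,
\begin{equation}\label{eq:Hall}
a_p|\beta^{-1}(A)|\leq b_p|A^{+L}|\quad\text{and}\quad b_p|A|\leq a_p|\beta^{-1}(A^{+L})|.
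\end{equation}
Taking for $A$ a single vertex of $\beta(X)$, we see that \eqref{eq:Hall} forces $a_p$ and $b_p$ to vanish for the same primes. Since \eqref{eq:Hall} remains true when $L$ increases, Lemma~\ref{lem:scaling} gives (ii) $\Leftrightarrow$ (iii).

\medskip \noindent
Assume (i), and take $L$ from Lemma~\ref{lem:local}. The set $\{c\mid\supp(\alpha(c))\subset A^{+L}\}$ has $m^{|A^{+L}|}$ elements. By (1), it is stable under changes of colour in $\beta^{-1}(A)$, so it is a union of cosets of a group of order $n^{|\beta^{-1}(A)|}$. In the same way, by (2), the set $\{e\mid\supp(\alpha^{-1}(e))\subset\beta^{-1}(A^{+L})\}$ is a union of cosets of a group of order $m^{|A|}$. This proves (ii).

\medskip \noindent
Assume (ii), and write $[a]:=\{1,\ldots,a\}$. For each prime divisor $p$ of $n$ (equivalently, of $m$), join $(x,i)\in X\times[a_p]$ to $(y,j)\in Y\times[b_p]$ when $d(\beta(x),y)\leq L$. This bipartite graph is locally finite. If a finite set $W\subset X\times[a_p]$ has projection $P\subset X$, then $|W|\leq a_p|\beta^{-1}(\beta(P))|$ and $W$ has $b_p|\beta(P)^{+L}|$ neighbours. If a finite set $W\subset Y\times[b_p]$ has projection $A\subset Y$, then $|W|\leq b_p|A|$ and $W$ has $a_p|\beta^{-1}(A^{+L})|$ neighbours. By \eqref{eq:Hall} and Theorem~\ref{thm:Hall}, there is a bijection $\sigma_p:X\times[a_p]\to Y\times[b_p]$ along the edges.

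\medskip \noindent
Identify the sets of colours $\ZZ_n$ and $\ZZ_m$ with $\prod_p(\ZZ_p)^{a_p}$ and $\prod_p(\ZZ_p)^{b_p}$, by any bijections sending $0$ to $0$. A colouring of $X$ becomes a family of finitely supported maps $c_p:X\times[a_p]\to\ZZ_p$, and likewise for $Y$. The bijection $\alpha:(c_p)_p\mapsto(c_p\circ\sigma_p^{-1})_p$ satisfies (1) and (2), so Lemma~\ref{lem:local} gives (i).
\end{proof}

\section{From leaf-preserving to aptolic}\label{s:leaves}

\noindent
In this section, $q:\LL_n(X)\to\LL_m(Y)$ is a quasi-isometry that maps each leaf into a leaf. We can thus write
$$q(c,x)=(\alpha(c),\beta_c(x)).$$
We show that the dependence of $\beta_c$ on $c$ can be removed.

\begin{prop}\label{prop:leaves}
If $\alpha$ is injective, then $q$ is at finite distance from $\alpha\times\beta_0$, and $\beta_0:X\to Y$ is a quasi-isometry.
\end{prop}

\noindent
Call a vertex $x\in X$ \emph{active} if $\alpha(c+\delta)\neq\alpha(c)$ for some colourings $c,\delta$ with $\supp(\delta)=\{x\}$.

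\begin{lemma}\label{lem:active}
There is a constant $Q$ such that $d(\beta_c(x),\beta_{c'}(x))\leq Q$ for every active vertex $x$ and all colourings $c,c'$.
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $q$. By Fact~\ref{fact:metric},
\begin{equation}\label{eq:support}
\supp(c'-c)=\{x\}\quad\Longrightarrow\quad\supp(\alpha(c')-\alpha(c))\subset B(\beta_c(x),L).
\end{equation}
Since $d(\beta_c(x),\beta_c(x'))=d(q(c,x),q(c,x'))$, there is an $R$, independent of $c$, such that the balls $B(\beta_c(x),L)$ and $B(\beta_c(x'),L)$ are disjoint whenever $d(x,x')>R$.

\begin{claim}\label{claim:square}
If $\supp(\delta)=\{x\}$, then $\alpha(c+\delta)-\alpha(c)$ depends only on $\delta$ and on the restriction of $c$ to $B(x,R)$.
\end{claim}

\noindent
Colourings are finitely supported, so it suffices to compare $c$ with $c+\varepsilon$, where $\supp(\varepsilon)=\{x'\}$ and $d(x,x')>R$. Consider the increments of $\alpha$ along the sides of the square with corners $c$, $c+\delta$, $c+\delta+\varepsilon$, $c+\varepsilon$:
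\begin{align*}
u&:=\alpha(c+\delta)-\alpha(c),& u'&:=\alpha(c+\delta+\varepsilon)-\alpha(c+\varepsilon),\\
v&:=\alpha(c+\varepsilon)-\alpha(c),& v'&:=\alpha(c+\delta+\varepsilon)-\alpha(c+\delta).
\end{align*}
Pick one of $u,u'$ and one of $v,v'$. The two corresponding sides share a corner $w$. By \eqref{eq:support}, the two increments are supported in $B(\beta_w(x),L)$ and $B(\beta_w(x'),L)$ respectively, so their supports are disjoint. It follows that $u-u'$ and $v-v'$ have disjoint supports. But $u-u'=v-v'$. Hence $u=u'$, which proves the claim.

\medskip \noindent
Now let $x$ be active, say $\alpha(c_0+\delta)\neq\alpha(c_0)$ with $\supp(\delta)=\{x\}$. Given any $c$, let $c_1$ agree with $c_0$ on $B(x,R)$ and with $c$ elsewhere. By the claim,
$$\alpha(c_1+\delta)-\alpha(c_1)=\alpha(c_0+\delta)-\alpha(c_0)\neq 0.$$
By \eqref{eq:support}, a vertex in the support of this colouring is within $L$ of both $\beta_{c_1}(x)$ and $\beta_{c_0}(x)$. Moreover $d((c,x),(c_1,x))\leq\theta(R)$. So $d(\beta_c(x),\beta_{c_0}(x))\leq L\theta(R)+2L$ for every $c$, and we can take $Q:=2L(\theta(R)+2)$.
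\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:leaves}.]
As $\alpha$ is injective, every vertex is active, so $q$ is within $Q$ of $\alpha\times\beta_0$. The latter map is therefore a quasi-isometry. Restricting it to a leaf shows that $\beta_0$ has affine parameters, and projecting its image to $Y$ shows that some neighbourhood of $\beta_0(X)$ is all of $Y$.
\end{proof}

\section{The embedding theorem}\label{s:embedding}

\noindent
We now prove the embedding theorem of Genevois and Tessera \cite[Theorem 5.1]{GT}.

\begin{thm}\label{thm:embedding}
Let $Z$ be a coarsely $1$-connected uniformly one-ended graph. The image of any coarse embedding $\rho:Z\to\LL_m(Y)$ lies in a neighbourhood of a leaf, whose radius depends only on $Y$, $Z$ and the parameters of $\rho$.
\end{thm}

\noindent
Fix a scale $\ell\geq 1$ at which $Z$ is coarsely $1$-connected. Both hypotheses on $Z$ are used only in the next lemma, which will be applied to the colour of a single lamp. By a \emph{component} of a subset $U\subset Z$, we mean a connected component of the subgraph induced on $U$. Diameters are measured in $Z$.

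\begin{lemma}\label{lem:constant}
Let $f:Z\to\ZZ_m$ be a map and $U\subset Z$ a subset such that
\begin{itemize}
\item[(a)] $f$ is constant on $B(z,\ell)$ for every $z\notin U$;
\item[(b)] every component of $U$ has diameter at most $D$.
\end{itemize}
Then $f$ is constant on $Z\setminus U^{+K}$, where $K$ is the constant associated to $D$ by \textup{(E)}.
\end{lemma}

\begin{proof}
For a component $S$ of $U$ and a path $\gamma=(z_0,\ldots,z_k)$, put
$$\omega_S(\gamma):=\sum_{i\,:\ z_{i-1},z_i\in S}\big(f(z_i)-f(z_{i-1})\big).$$
By (a), $f$ can vary along an edge only if both endpoints are in $U$, hence in the same component. So
\begin{equation}\label{eq:sum}
f(z_k)-f(z_0)=\sum_S\omega_S(\gamma),
\end{equation}
where only the finitely many components that meet $\gamma$ contribute.

\medskip \noindent
Each $\omega_S$ vanishes on every cycle of length $\leq\ell$. Indeed, if the cycle has a vertex outside $U$, then $f$ is constant on it by (a). If it lies in $U$, then either it misses $S$ and the sum is empty, or it lies in $S$ and the sum telescopes. Since $\omega_S$ is additive under concatenation and changes sign when a path is reversed, coarse $1$-connectedness implies that it vanishes on every closed path. Thus $\omega_S(\gamma)$ depends only on the endpoints of $\gamma$.

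\medskip \noindent
Suppose that these endpoints are outside $U^{+K}$. For each $S$, by (b) and (E), they are also joined by a path avoiding $S$, so $\omega_S(\gamma)=0$. Now \eqref{eq:sum} gives $f(z_k)=f(z_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}.]
Write $\rho(z)=(c_z,y_z)$, and choose $R$ such that $d(z,z')\leq\ell$ implies $d(\rho(z),\rho(z'))\leq R$. By Fact~\ref{fact:metric},
\begin{equation}\label{eq:step}
d(z,z')\leq\ell\quad\Longrightarrow\quad\{y_{z'}\}\cup\supp(c_z-c_{z'})\subset B(y_z,R).
\end{equation}
Fix a vertex $y\in Y$, and set
$$f(z):=c_z(y),\qquad U:=\{z\in Z\mid d(y_z,y)\leq R\}.$$
Condition (a) follows at once from \eqref{eq:step}. Also by \eqref{eq:step}, along a path in $U$ the colouring $c_z$ changes only inside $B(y,2R)$. So, if $z,z'$ lie in the same component of $U$, then $\{y_{z'}\}\cup\supp(c_z-c_{z'})\subset B(y_z,3R)$, and $d(\rho(z),\rho(z'))\leq\theta(3R)$. As $\rho$ is a coarse embedding, (b) holds for some $D$ depending only on $\theta(3R)$ and the parameters of $\rho$.

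\medskip \noindent
By Lemma~\ref{lem:constant}, $f$ is constant outside $U^{+K}$, where $K$ does not depend on $y$. Put $R':=(K+1)R$. By \eqref{eq:step}, every $z\in U^{+K}$ satisfies $d(y_z,y)\leq R'$. Hence there is a colour $c(y)\in\ZZ_m$ such that
$$c_z(y)=c(y)\quad\text{for every $z$ with }d(y_z,y)>R'.$$
Letting $y$ vary, we get a map $c:Y\to\ZZ_m$ that agrees with each $c_z$ outside the finite ball $B(y_z,R')$. In particular $c$ is finitely supported, and every $\rho(z)$ is within $\theta(R')$ of the vertex $(c,y_z)$ of the leaf $\{c\}\times Y$.
\end{proof}

\section{Rigidity and classification}\label{s:proof}

\noindent
The last two sections give the structure of quasi-isometries found in \cite{GT}, and Section~\ref{s:aptolic} then gives the classification.

\begin{thm}\label{thm:aptolic}
If $X$ and $Y$ are coarsely $1$-connected and uniformly one-ended, then every quasi-isometry $q:\LL_n(X)\to\LL_m(Y)$ is at finite distance from an aptolic one.
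\end{thm}

\begin{proof}
Let $\bar q$ be a quasi-inverse of $q$. The restrictions of $q$ to the leaves are coarse embeddings of $X$ with common parameters, and similarly for $\bar q$ and $Y$. By Theorem~\ref{thm:embedding}, after moving $q$ and $\bar q$ by a bounded amount, we may assume that
$$q(c,x)=(\alpha(c),\beta_c(x))\quad\text{and}\quad\bar q(e,y)=(\bar\alpha(e),\bar\beta_e(y)).$$
Let $K$ be the distance from $\bar qq$ to the identity. By Fact~\ref{fact:metric}, $\bar\alpha\alpha(c)-c$ is supported in $B(x,K)$ for every $x\in X$. As $X$ is unbounded, $\bar\alpha\alpha(c)=c$. Symmetrically, $\alpha\bar\alpha$ is the identity. So $\alpha$ is a bijection, and Proposition~\ref{prop:leaves} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
By Theorem~\ref{thm:aptolic} and Proposition~\ref{prop:criterion}, the graphs $\LL_n(X)$ and $\LL_m(Y)$ are quasi-isometric if and only if
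\begin{itemize}
\item[$(\ast)$] $n,m$ have the same prime divisors, and there is a quasi-isometry $\beta:X\to Y$ that is quasi-$(b_p/a_p)$-to-one for each such prime $p$.
\end{itemize}
Both $(\ast)$ and the conditions in the theorem require $X$ and $Y$ to be quasi-isometric, so we may assume that they are. Then $Y$ is amenable exactly when $X$ is.

\medskip \noindent
Suppose that $Y$ is amenable, and take non-empty finite sets $A_i\subset Y$ with $|\partial A_i|/|A_i|\to 0$. If $(\ast)$ holds, then $b_p/a_p=\lim_i|\beta^{-1}(A_i)|/|A_i|$ does not depend on $p$. Write this ratio as $s/r$ in lowest terms. Then $r$ divides every $a_p$, the integer $k:=\prod_pp^{a_p/r}$ satisfies $n=k^r$ and $m=k^s$, and $\beta$ is quasi-$(s/r)$-to-one. Conversely, if $n=k^r$ and $m=k^s$, then $n,m$ have the same prime divisors and every $b_p/a_p$ equals $s/r$. So any quasi-$(s/r)$-to-one quasi-isometry gives $(\ast)$.

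\medskip \noindent
Suppose that $Y$ is non-amenable, and let $\beta:X\to Y$ be any quasi-isometry. For finite $A\subset Y$, the cardinality $|A|$, and hence also $|\beta^{-1}(A)|$, is at most a constant multiple of $|\partial A|$. So $\beta$ is quasi-$\kappa$-to-one for every $\kappa>0$, and $(\ast)$ only says that $n,m$ have the same prime divisors.
\end{proof}

\section{A further result}\label{s:further}

\noindent
The proof of Theorem~\ref{thm:main} is complete. Because Lemma~\ref{lem:active} does not require $\alpha$ to be injective, it also gives information when nothing but bounded degree is assumed of $Y$. See \cite[Theorem 6.20]{Halo} for a related statement about leaf-preserving coarse embeddings.

\begin{prop}\label{prop:onesided}
Assume that $X$ is coarsely $1$-connected and uniformly one-ended. If there is a quasi-isometry $q:\LL_n(X)\to\LL_m(Y)$, then $X$ and $Y$ are quasi-isometric.
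\end{prop}

\begin{proof}
By Theorem~\ref{thm:embedding}, we may assume that $q(c,x)=(\alpha(c),\beta_c(x))$. By Proposition~\ref{prop:leaves}, it suffices to show that $\alpha$ is injective. Let $T\subset X$ be the set of active vertices, so that $\alpha(c)$ depends only on the restriction of $c$ to $T$.

\medskip \noindent
Suppose that $T$ is finite. Then all the values of $\alpha$ are supported in one finite set $S\subset Y$. Every vertex $(e,y)$ of $\LL_m(Y)$ is within some fixed distance $K$ of the image of $q$, so it satisfies $\supp(e)\subset S\cup B(y,K)$. This forces $Y$, and hence $\LL_m(Y)$, to be finite, whereas $\LL_n(X)$ is unbounded. So $T$ is infinite, and therefore unbounded.

\medskip \noindent
Now let $\alpha(c)=\alpha(c')$. By Lemma~\ref{lem:active}, $d(q(c,x),q(c',x))\leq Q$ for every $x\in T$. As $q$ is a quasi-isometry, Fact~\ref{fact:metric} gives a constant $K'$ such that $\supp(c-c')\subset B(x,K')$ for every $x\in T$. Since $T$ is unbounded, $c=c'$.
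\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}.]
By Proposition~\ref{prop:onesided}, each side of each equivalence implies that $H_2$ is quasi-isometric to $H_1$. In that case $H_2$ is one-ended and finitely presented, as both properties are invariant under quasi-isometry \cite{DK}. So Theorem~\ref{thm:main} applies to Cayley graphs of $H_1$ and $H_2$.
\end{proof}

\end{document}
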